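# Closed Form Sensitivity Analysis for Omitted Variables when the Controls are Endogenous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diegert, Masten, and Poirier (2026) measure an omitted variable by two ratios, which compare its role in the treatment and outcome equations with that of the observed controls. When both ratios are bounded, their analysis requires numerical optimization. We solve their model analytically. For each candidate value of the treatment coefficient, we give the smallest outcome ratio that can produce it, under any bound on the treatment ratio and any bounds on the endogeneity of the controls. This yields an explicit description of the identified set and a closed form for the breakdown point under a common bound on both ratios. It also yields a closed form for the breakdown frontier outside one region. We prove that no formula in radicals covers that region, and that none gives the endpoints of the identified set in general.

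## 1 Introduction

Regression estimates are often reported with a calculation of how strong an omitted variable must be to overturn them. Altonji, Elder, and Taber (2005) and Oster (2019) made it standard to express this strength relative to that of the observed controls. Diegert, Masten, and Poirier (2026), henceforth DMP, showed how to do so when the omitted variable is correlated with those controls. They use a ratio $r_X$ for the treatment equation and a ratio $r_Y$ for the outcome equation.

When only $r_X$ is bounded, DMP's Theorem 1 gives explicit sharp bounds. Also bounding $r_Y$ can matter a great deal: in one of their specifications it raises the breakdown point from 2.81% to 54.1%. For this model, however, DMP report that they have no closed form for the bounds. Their Theorems 2 and 4 express the breakdown frontier as the value of a minimization over four variables with nonlinear constraints. Their breakdown point for a common bound then requires solving an equation in that value.

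In this paper we solve the model with both bounds. The solution does not depend on an optimizer finding a global minimum, and it shows which features of the data determine robustness.

#### Overview of Our Results

Section 2 describes the model. As in DMP's Theorems 2 and 4, the omitted variable is a scalar.

Section 3 contains the main results. Theorem 1 gives a closed form for the smallest $r_Y$ compatible with a given coefficient and a given bound on $r_X$. Unlike DMP's Theorem 2, it allows a single control and needs no linear independence condition. Theorem 2 adds upper and lower bounds on the endogeneity of the controls. Theorem 3 gives the breakdown frontier in closed form outside one explicitly described region. Theorem 4 gives the breakdown point under a common bound in closed form, with no exceptional region. That breakdown point never exceeds $\sqrt{1-R^2_{X\sim W_1}}$.

Two natural targets remain: the frontier in the exceptional region, and the endpoints of the identified set, which Corollary 1 finds only under a checkable condition. Theorem 5 in Section 4 shows that neither can be expressed by radicals in general.

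#### Related Literature

The model and the sensitivity parameters are DMP's. Our Lemma 1 rewrites their characterization of the feasible distributions, and the reduction to a plane in Appendix B is also their idea. Hosman, Hansen, and Holland (2010) and Cinelli and Hazlett (2020) give explicit bias formulas in terms of partial correlations. Freidling and Zhao (2023) handle richer constraints on those correlations by grid search. Breakdown frontiers are studied by Masten and Poirier (2020).

Masten and Poirier (2026) show that, with Oster's parameter, reversing a sign can be easier than reaching zero. They also show that near collinearity caps the sign change breakdown point. We find analogues of both phenomena for DMP's parameters.

Our proofs use the angle inequality of Landau and Pollak (1961), read as a triangle inequality as in Bosyk et al. (2013). Bajaj (1988) and Duff (2025) use Galois theory to rule out closed forms in optimization and statistics.

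#### Notation Remarks

$A^{\perp B}$ is the residual from the linear projection of $A$ on $(1,B)$. $R^2_{A\sim B}$ is the R-squared of that projection, and $R^2_{A\sim B\bullet C}$ is the partial R-squared given $C$. Let $z_+=\max\{z,0\}$, $\operatorname{clip}(z;a,b)=\min\{\max\{z,a\},b\}$, and $1/0=+\infty$. For complex $z$, let $\operatorname{ph}(z)=z/|z|$, with $\operatorname{ph}(0)=1$.

## 2 The Baseline Model

We know the distribution of an outcome $Y$, a scalar treatment $X$, and controls $W_1\in\mathbb R^{d_1}$. A scalar $W_2$ is unobserved. Let $W=(W_1,W_2)$. We maintain the following assumption throughout.

**Assumption 1.** $\operatorname{var}(Y,X,W_1,W_2)$ is finite and positive definite, and $\operatorname{cov}(W_1,X)\neq0$.

Without loss of generality, all variables have mean zero, $\operatorname{var}(W_1)=I$, and $\operatorname{var}(W_2)=1$. Consider the linear projections
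$$Y=\beta_{\rm long}X+\gamma_1'W_1+\gamma_2W_2+Y^{\perp X,W},\qquad X=\pi_1'W_1+\pi_2W_2+X^{\perp W}.$$
The parameter of interest is $\beta_{\rm long}$. DMP's Section 4 gives conditions under which it is causal.

The data identify the coefficients $(\beta_{\rm med},\gamma_{\rm med})$ from the projection of $Y$ on $(X,W_1)$, and the coefficient $\beta_{\rm short}$ from the projection of $Y$ on $X$. Write
$$k=\operatorname{var}(X^{\perp W_1}),\qquad \sigma^2=\operatorname{var}(Y^{\perp X,W_1}),\qquad R^2=R^2_{X\sim W_1}.$$

## 3 Sensitivity Analysis

### 3.1 Measuring Selection

Under our normalization, DMP's ratios are $r_X=|\pi_2|/\|\pi_1\|$ and $r_Y=|\gamma_2|/\|\gamma_1\|$. Their restrictions are as follows.

**Assumption 2.** $|\pi_2|\le\bar r_X\|\pi_1\|$ for a known $\bar r_X>0$.

**Assumption 3.** $|\gamma_2|\le\bar r_Y\|\gamma_1\|$ for a known $\bar r_Y\ge0$.

**Assumption 4.** $R_{W_2\sim W_1}\in[\underline c,\bar c]$ for known $0\le\underline c\le\bar c\le1$ with $\underline c<1$.

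We say that endogeneity is *unrestricted* if $[\underline c,\bar c]=[0,1]$. Let $\mathcal B_I(\bar r_X,\bar r_Y)$ be the identified set for $\beta_{\rm long}$ under Assumptions 1–4. It contains $\beta_{\rm med}$, since $\pi_2=\gamma_2=0$ is allowed.

For $b\ne\beta_{\rm med}$, consider all distributions that match the data, satisfy Assumptions 1, 2 and 4, and have $\beta_{\rm long}=b$. Let $r_Y^{\min}(b)$ be the infimum of $r_Y$ over them, or $+\infty$ if there are none. Then
$$\{b:r_Y^{\min}(b)<\bar r_Y\}\ \subseteq\ \mathcal B_I(\bar r_X,\bar r_Y)\setminus\{\beta_{\rm med}\}\ \subseteq\ \{b:r_Y^{\min}(b)\le\bar r_Y\}.\tag{1}$$
The formulas below show that $r_Y^{\min}$ is semialgebraic. Its domain therefore splits into finitely many intervals on which it is constant or strictly monotone. So for all but finitely many $\bar r_Y$, the three sets in (1) differ by only finitely many points.

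To state the formulas, fix $b\neq\beta_{\rm med}$, let $\Delta=\beta_{\rm med}-b$, and define
$$x=\frac{\operatorname{cov}(W_1,X)}{\sqrt k},\qquad w=\frac{\gamma_{\rm med}}{\sqrt k},\qquad y=x+\frac w\Delta,\qquad \underline s=\frac{k\Delta^2}{k\Delta^2+\sigma^2}.$$
Let $\theta\in[0,\pi]$ be the angle between $x$ and $y$, with $\theta=0$ if $y=0$. Define
$$K=\|x\|\|y\|,\qquad \zeta=Ke^{i\theta},\qquad N=|1+\zeta|=\sqrt{1+2x'y+K^2},\qquad \Lambda=K+N\ge1.$$
For $s>0$, let
$$P(s)=1+\|x\|^2/s,\qquad Q(s)=1+s\|y\|^2.$$
Note that $PQ-N^2=\|x/\sqrt s-\sqrt s\,y\|^2$. The variable $s$ stands for $R^2_{X\sim W_2\bullet W_1}$, which must exceed $\underline s$ for the bias to equal $\Delta$. Finally, let $\ell=1/\bar r_X$.

### 3.2 Identification Using Assumptions on Both Equations

When $\bar r_X<1$ and $y\ne0$, define
$$s^*=\frac{\|x\|}{\|y\|}\left(\sqrt{\frac{\Lambda^2-1}{1-\bar r_X^2}}-\Lambda\right).$$
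Set $s^*=0$ if $\bar r_X<1$ and $y=0$, and $s^*=+\infty$ if $\bar r_X\ge1$. Let $s_1=\operatorname{clip}(s^*;\underline s,1)$.

**Theorem 1.** Suppose endogeneity is unrestricted, and let $b\ne\beta_{\rm med}$. If $P(\underline s)\le\ell^2$, then $r_Y^{\min}(b)=+\infty$. Otherwise $r_Y^{\min}(b)=1/M$, where, with $P=P(s_1)$ and $Q=Q(s_1)$,
$$M=\begin{cases}\sqrt Q&\text{if }N\ge\ell\sqrt Q,\\[4pt] \dfrac{\ell N+\sqrt{(P-\ell^2)(PQ-N^2)}}{P}&\text{otherwise.}\end{cases}\tag{2}$$
If $\underline s<s^*<1$, the infimum is attained and equals
$$r_Y^{\min}(b)=\frac{\bar r_X}{\Lambda-\sqrt{(\Lambda^2-1)(1-\bar r_X^2)}}.\tag{3}$$

Appendix A sketches the proof, and Appendix B gives it in full. The condition $P(\underline s)>\ell^2$ says that $b$ lies strictly between the bounds in DMP's Theorem 1. Equation (3) can be written as
$$\operatorname{arccosh}(1/\bar r_X)+\operatorname{arccosh}(1/r_Y^{\min})=\operatorname{arccosh}\Lambda.$$
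On this scale the two ratios trade off one for one, and the data enter only through $\Lambda$.

Since $\Lambda=|\zeta|+|1+\zeta|$, its level sets are ellipses in $\zeta$. This leads to bounds that solve a quadratic equation. For $\bar r_X,\bar r_Y\in(0,1)$, let
$$\bar\Lambda=\frac{1+\sqrt{(1-\bar r_X^2)(1-\bar r_Y^2)}}{\bar r_X\bar r_Y},\qquad \Lambda_0=\frac{1+R^2}{1-R^2},\qquad J=\|x\|^2\|w\|^2-(x'w)^2.$$

**Corollary 1.** Suppose endogeneity is unrestricted, $\bar r_X,\bar r_Y\in(0,1)$, and $\bar\Lambda>\Lambda_0$. Then $\mathcal B_I(\bar r_X,\bar r_Y)\subseteq[\beta_{\rm med}-\Delta_+,\ \beta_{\rm med}-\Delta_-]$, where
$$\Delta_\pm=\frac{2}{\bar\Lambda^2-\Lambda_0^2}\left(\Lambda_0\,x'w\pm\bar\Lambda\sqrt{(x'w)^2+J\,\frac{\bar\Lambda^2-\Lambda_0^2}{\bar\Lambda^2-1}}\right).$$
An endpoint $b\ne\beta_{\rm med}$ belongs to the identified set if and only if $\underline s<s^*<1$ at that $b$.

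The normal equations give $x'w=(\beta_{\rm short}-\beta_{\rm med})/(1-R^2)$. So this interval extends further in the direction in which the observed controls moved the coefficient. The bounds based on $r_X$ alone are symmetric about $\beta_{\rm med}$.

### 3.3 Restricting the Controls' Endogeneity

For $z\ge0$, define
$$\mu(z)=\max_{t\in[\underline c,\bar c]}\left(z\sqrt{1-t^2}+t\right).$$
By concavity, the maximum is at $t=\operatorname{clip}((1+z^2)^{-1/2};\underline c,\bar c)$. When $\mu(\|x\|/\sqrt{\underline s})>\ell$, we have $P(\underline s)>\ell^2$, and we adjust the solution in Theorem 1 in three steps.

1. With $P$, $Q$, and $M$ as in Theorem 1, let $t=\operatorname{clip}(t_0;\underline c,\bar c)$, where $t_0\ge0$ and
$$t_0^2=\begin{cases}1/Q&\text{if }N\ge\ell\sqrt Q,\\[4pt] 1-\dfrac{|\ell-M\operatorname{ph}(1+\zeta)|^2}{PQ-N^2}&\text{otherwise.}\end{cases}\tag{4}$$

2. Let $s_2=\operatorname{clip}(s^\circ;\underline s,1)$. Here $s^\circ=+\infty$ if $t\ge\ell$, and otherwise
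$$s^\circ=\frac{(1-t^2)\|x\|^2}{(\ell^2-t^2)^2}\,\Big|\,t+\ell\operatorname{ph}\big(\bar\zeta\,[\ell^2-t^2+(1-t^2)\zeta]\big)\Big|^2.\tag{5}$$

3. Let $\xi=\|x\|\sqrt{(1-t^2)/s_2}$ and $\eta=\|y\|\sqrt{(1-t^2)s_2}$. If $0<t<1$, let
$$\phi=\arccos\max\left\{-1,\ \frac{\ell^2-\xi^2-t^2}{2\xi t}\right\}.$$
Otherwise let $\phi=0$.

**Theorem 2.** Suppose $d_1\ge2$, and let $b\neq\beta_{\rm med}$. If $\mu(\|x\|/\sqrt{\underline s})\le\ell$, then $r_Y^{\min}(b)=+\infty$. Otherwise
$$r_Y^{\min}(b)=\Big(\eta^2+t^2+2\eta t\cos\big((\theta-\phi)_+\big)\Big)^{-1/2}.$$

The numbers $t$ and $s_2$ are least favorable values of $R_{W_2\sim W_1}$ and $R^2_{X\sim W_2\bullet W_1}$, possibly reached only in the limit. Expanding the cosine shows that the formula needs only arithmetic, comparisons, and square roots. DMP's Theorem 4 also assumes $d_1\ge2$.

### 3.4 Breakdown Analysis

Consider the conclusion $\beta_{\rm long}\ge\underline b$, where $\underline b<\beta_{\rm med}$. Conclusions in the other direction are handled by replacing $Y$ with $-Y$. The breakdown frontier is
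$$\bar r_Y^{\rm bf}=\sup\{\bar r_Y\ge0:\ \mathcal B_I(\bar r_X,\bar r_Y)\subseteq[\underline b,\infty)\}=\inf_{b<\underline b}r_Y^{\min}(b),\tag{6}$$
where the second equality follows from (1). So it is the infimum of an explicit function of one variable. The next result evaluates this infimum. Let $r_0=1/\mu(\|x\|)$, which equals $\sqrt{1-R^2}$ when endogeneity is unrestricted.

**Theorem 3.** Let $\underline b<\beta_{\rm med}$.

1. If $\bar r_X\ge r_0$, then $\bar r_Y^{\rm bf}=\min\{r_0,\ r_Y^{\min}(\underline b)\}$.
2. If $r_Y^{\min}(\underline b)\le r_0$ or $\beta_{\rm short}\ge\beta_{\rm med}$, then $\bar r_Y^{\rm bf}=r_Y^{\min}(\underline b)$.
3. The identified set is an interval if $\bar r_Y\le r_0$. It is bounded if $\min\{\bar r_X,\bar r_Y\}<r_0$. It is unbounded in both directions if $\bar r_X\ge r_0$ and $\bar r_Y>r_0$.

The only region not covered by parts 1 and 2 is
$$\beta_{\rm short}<\beta_{\rm med}\quad\text{and}\quad\bar r_X<r_0<r_Y^{\min}(\underline b).\tag{7}$$

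DMP recommend reporting the breakdown point under a common bound,
$$\bar r^{\rm bp}(\underline b)=\sup\{r:\ \mathcal B_I(r,r)\subseteq[\underline b,\infty)\}.$$
For $b\ne\beta_{\rm med}$, evaluate $P$ and $Q$ at $s=\operatorname{clip}(\|x\|/\|y\|;\underline s,1)$, and define $\rho(b)>0$ by
$$\rho(b)^2=\begin{cases}1/\min\{P,Q\}&\text{if }N\ge\min\{P,Q\},\\[4pt] \dfrac{P+Q-2N}{PQ-N^2}&\text{otherwise.}\end{cases}\tag{8}$$

**Theorem 4.** Suppose endogeneity is unrestricted, and let $\underline b<\beta_{\rm med}$. Then
$$\bar r^{\rm bp}(\underline b)=\min\big\{\sqrt{1-R^2},\ \rho(\underline b)\big\}.$$
If $\underline s\le\|x\|/\|y\|\le1$ at $b=\underline b$, then $\rho(\underline b)=\sqrt{2/(1+\Lambda)}$.

#### Practical Recommendations for Applied Researchers

For conclusions about the sign, set $\underline b=0$. All the inputs then come from standard regression output:
$$\|x\|^2=\frac{R^2}{1-R^2},\quad \underline s=R^2_{Y\sim X\bullet W_1},\quad \|y\|^2=\frac{R^2_{Y\sim W_1}}{(1-R^2_{Y\sim W_1})\,\underline s},\quad 1+x'y=\frac{\beta_{\rm short}}{(1-R^2)\beta_{\rm med}}.$$
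We suggest reporting $\sqrt{1-R^2}$ next to $\bar r^{\rm bp}$. Given the treatment and the controls, no outcome variable can have a larger breakdown point.

### 3.5 Estimation and Inference

Although (8) involves several cases, $\rho$ has no kinks at their boundaries under a mild condition.

**Proposition 1.** Fix $b$. Then $\rho(b)$ is a continuously differentiable function of $\operatorname{var}(Y,X,W_1)$ on the set where $b\ne\beta_{\rm med}$ and the vectors $\operatorname{cov}(W_1,X)$ and $\operatorname{cov}(W_1,Y)$ are linearly independent.

So the delta method applies to both terms in Theorem 4 whenever the sample covariance matrix is asymptotically normal. Given a valid lower confidence bound for each term, the smaller of the two is a lower confidence bound for $\bar r^{\rm bp}$ at the same level.

## 4 The Limits of Closed Forms: Two Examples

A number is *expressible by radicals* if it can be obtained from the rationals by arithmetic and extraction of roots, possibly complex. Any formula built from these operations and finitely many case distinctions returns such a number when its inputs are such numbers.

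In both examples below, endogeneity is unrestricted and $W_1$, $\varepsilon_1$, and $\varepsilon_2$ are uncorrelated. Both have rational covariance matrices.

**Theorem 5.**

1. Let $d_1=2$, $X=W_{11}+\varepsilon_1$, and $Y=-2W_{11}+2W_{12}+\varepsilon_2$, with $\operatorname{var}(\varepsilon_1)=\operatorname{var}(\varepsilon_2)=1$. Then $\inf\mathcal B_I(1/\sqrt5,1/\sqrt5)$ is finite and not expressible by radicals.
2. Let $d_1=1$, $X=W_1+\varepsilon_1$, and $Y=X-W_1+\varepsilon_2$, with $\operatorname{var}(\varepsilon_1)=1/2$ and $\operatorname{var}(\varepsilon_2)=1$. For $\bar r_X=1/2$ and $\underline b=0$, the frontier $\bar r_Y^{\rm bf}$ is finite and not expressible by radicals. Moreover, $\mathcal B_I(1/2,1)$ is bounded and contains numbers of both signs, but does not contain zero.

The proof is in Appendix C. Part 1 shows that Corollary 1 cannot be extended to a general formula in radicals for the sharp bounds. Part 2 shows that Theorem 3 cannot be extended in this way to all of region (7). It also shows that, in that region, ruling out a zero coefficient does not establish the sign. Researchers should use (6) there.

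## 5 Conclusion

We have solved DMP's model with joint restrictions on the treatment equation, the outcome equation, and the endogeneity of the controls. The smallest outcome ratio compatible with any coefficient has a formula in square roots, as does the breakdown point under a common bound. The endpoints of the identified set and one part of the frontier can still require a search over one variable, and no formula in radicals can replace that search. Our results concern a scalar omitted variable, and the formula under restricted endogeneity requires at least two controls.

## Appendix A: Sketch of the Main Identification Proof

Once $b$ is fixed, an omitted variable is described by the number $s$ and by its covariance with $W_1$. That covariance can be confined to a plane, which we treat as $\mathbb C$. Then $1/r_X$ and $1/r_Y$ are the absolute inner products of one unit vector in $\mathbb C^2$ with two vectors $u$ and $v$. Each restriction defines a spherical cap, and the triangle inequality decides whether the two caps meet.

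Both $u$ and $v$ depend on $s$, but $|\langle u,v\rangle|=N$ does not. Because of this, optimizing over $s$ amounts to minimizing an expression of the form $as+a'/s$.

To add Assumption 4, we show that the feasible pairs $(s,R_{W_2\sim W_1})$ form a connected set. The least favorable endogeneity is then the unrestricted one, clipped to $[\underline c,\bar c]$. With endogeneity fixed, an inversion turns the remaining problem into finding the point of a disc farthest from a given point.

## Appendix B: Proofs for Section 3

### B.1 Useful Definitions and Lemmas

Fix $b\ne\beta_{\rm med}$. For $s>0$ and $c\in\mathbb R^{d_1}$ with $\|c\|\le1$, define
$$f(s,c)=\Big\|\sqrt{1-\|c\|^2}\,\frac{x}{\sqrt s}+c\Big\|,\qquad g(s,c)=\Big\|\sqrt{1-\|c\|^2}\,\sqrt s\,y+c\Big\|.$$
If $\beta_{\rm long}=b$, then $\pi_2\neq0$. We choose the sign of $W_2$ so that $\pi_2>0$.

**Lemma 1.** There is a distribution that matches the data, satisfies Assumption 1, and has
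$$\beta_{\rm long}=b,\qquad R^2_{X\sim W_2\bullet W_1}=s,\qquad \operatorname{cov}(W_1,W_2)=-c$$
if and only if $\underline s<s<1$ and $\|c\|<1$. Any such distribution has $r_X=1/f(s,c)$, $r_Y=1/g(s,c)$, and $R_{W_2\sim W_1}=\|c\|$.

*Proof.* Let $e_X=X^{\perp W_1}/\sqrt k$ and $e_Y=Y^{\perp X,W_1}/\sigma$. Write
$$W_2=-c'W_1+\sqrt{1-\|c\|^2}\,U,\qquad U=\sqrt s\,e_X+\nu e_Y+\sqrt{1-s-\nu^2}\,e,$$
where $e$ has variance one and is uncorrelated with $(Y,X,W_1)$. Assumption 1 holds exactly when $\|c\|<1$ and $s+\nu^2<1$. Every such $(c,s,\nu)$ is realized by drawing $e$ independently of the data.

We have $X^{\perp W}=\sqrt k(e_X-\sqrt s\,U)$ and $Y^{\perp W_1}=\beta_{\rm med}\sqrt k\,e_X+\sigma e_Y$. Hence
$$\beta_{\rm long}=\frac{\operatorname{cov}(Y,X^{\perp W})}{\operatorname{var}(X^{\perp W})}=\beta_{\rm med}-\frac{\sigma\nu\sqrt s}{\sqrt k\,(1-s)}.$$
This equals $b$ exactly when $s>0$ and $\nu=\Delta\sqrt k(1-s)/(\sigma\sqrt s)$. For this $\nu$, the condition $s+\nu^2<1$ is equivalent to $\underline s<s<1$.

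Taking covariances with $U$ gives
$$\pi_2\sqrt{1-\|c\|^2}=\sqrt{ks},\qquad \gamma_2\sqrt{1-\|c\|^2}=\Delta\sqrt{ks}+\sigma\nu=\Delta\sqrt{k/s}.$$
Taking covariances with $W_1$ gives $\pi_1=\sqrt k\,x+\pi_2c$ and $\gamma_1=\Delta\sqrt k\,y+\gamma_2c$. Divide these by $\pi_2$ and $\gamma_2$, and take norms. ∎

Let $T=[\underline s,1]\times\{c:\underline c\le\|c\|\le\bar c\}$. Call $(s,c)\in T$ *admissible* if $\underline s<s<1$ and $\|c\|<1$. Admissible points are dense in $T$. By Lemma 1, $1/r_Y^{\min}(b)$ is the supremum of $g$ over admissible points with $f\ge\ell$, when such points exist.

**Lemma 2.** Suppose $d_1\ge2$ or endogeneity is unrestricted. If $\mu(\|x\|/\sqrt{\underline s})\le\ell$, then $r_Y^{\min}(b)=+\infty$. Otherwise
$$1/r_Y^{\min}(b)=\max\{g(s,c):(s,c)\in T,\ f(s,c)\ge\ell\}.$$

*Proof.* The maximum of $f$ on $T$ is $\mu(\|x\|/\sqrt{\underline s})$, and no admissible point attains it. This gives the first claim.

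Now suppose that maximum exceeds $\ell$, and take $(s,c)\in T$ with $f\ge\ell$. If $\|c\|=1$, replace $c$ by $x/\|x\|$, which leaves $f$ and $g$ unchanged. By density and continuity, it suffices to show that $(s,c)$ is a limit of points of $T$ with $f>\ell$. If it is not, then it is a local maximum of $f$ with value $\ell$.

At such a point, $c$ must be a nonnegative multiple of $x$. To see this, suppose otherwise. If $d_1\ge2$, rotating $c$ toward $x$ increases $f$. If $d_1=1$, then locally $f=\big||c|-\sqrt{1-c^2}\,|x|/\sqrt s\big|$. This is the absolute value of a strictly increasing function of $|c|\in(0,1)$, so it has no local maximum.

So $c=tx/\|x\|$ and $f=\sqrt{1-t^2}\,\|x\|/\sqrt s+t$. This is strictly concave in $t$, so $t$ is its maximizer on $[\underline c,\bar c]$, and $t<1$. Then $f$ is strictly decreasing in $s$, so $s=\underline s$. Thus $f(s,c)=\mu(\|x\|/\sqrt{\underline s})>\ell$, a contradiction. ∎

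*Reduction to a plane.* Let $d_1\ge2$, and take a plane through the origin containing $x$ and $y$. It contains a unit vector $n$ with $x'n\ge0$ and $y'n\ge0$. Project $c$ onto the plane, then move in direction $n$ until the norm is again $\|c\|$. Neither $x'c$ nor $y'c$ decreases, so neither $f$ nor $g$ does. We may therefore restrict $c$ to the plane, which we identify with $\mathbb F=\mathbb C$ so that $\bar xy=\zeta$. If $d_1=1$, take $\mathbb F=\mathbb R$, and again $\bar xy=\zeta$.

We use two elementary facts.

*Clipping.* If an interval contains $z$ and meets $[a,a']$, then it contains $\operatorname{clip}(z;a,a')$.

*Caps.* A cap is the intersection of the unit sphere in $\mathbb R^3$ with a closed half-space. Under stereographic projection, every set
$$\{Z\in\mathbb C:a_2|Z|^2+\operatorname{Re}(a_1Z)+a_0\ge0\},$$
with $a_0,a_2$ real and with $\infty$ added when $a_2\ge0$, is a cap.

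The intersection of two caps is connected. To see this, project onto a plane containing both normals. The intersection consists of two graphs over a convex set $C$, which is the unit disc intersected with two half-planes. A nonempty intersection of two half-planes is convex and unbounded. So if $C$ is nonempty it meets the unit circle, where the two graphs join.

**Lemma 3.** Fix $s>0$, $\ell>0$ and $m\ge0$. There is a $c$ with $\|c\|\le1$, $f(s,c)\ge\ell$ and $g(s,c)\ge m$ if and only if
$$P\ge\ell^2,\qquad Q\ge m^2,\qquad \ell m-\sqrt{(P-\ell^2)(Q-m^2)}\le N,\tag{9}$$
where $P=P(s)$ and $Q=Q(s)$. If $P\ge\ell^2$, the largest such $m$ is given by (2), and it is attained at a $c$ whose squared norm is given by (4). If $d_1\ge2$, the norms of the feasible $c$ form an interval for every $m$.

*Proof.* Let $p=x/\sqrt s$, $q=\sqrt s\,y$, $u=(\bar p,1)$, and $v=(\bar q,1)$. Use the inner product on $\mathbb F^2$ that is conjugate linear in its first argument. Up to a scalar of modulus one, the unit vectors in $\mathbb F^2$ are $\psi=(\sqrt{1-|c|^2},c)$ with $|c|\le1$. We have
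$$f=|\langle u,\psi\rangle|,\quad g=|\langle v,\psi\rangle|,\quad \|u\|^2=P,\quad \|v\|^2=Q,\quad \langle v,u\rangle=1+\zeta.$$

The angle $d(u,v)=\arccos\big(|\langle u,v\rangle|/(\|u\|\|v\|)\big)$ is the usual Fubini–Study metric on lines in $\mathbb F^2$. Let $\omega=\operatorname{ph}(1+\zeta)$, so that $\langle u,\omega v\rangle=N\ge0$. The nonnegative combinations of $u$ and $\omega v$ have real nonnegative inner products. They therefore trace a path from the line of $u$ to the line of $v$ on which $d(u,\cdot)+d(\cdot,v)=d(u,v)$.

The two constraints require $P\ge\ell^2$ and $Q\ge m^2$. They then say that
$$d(u,\psi)\le\arccos(\ell/\sqrt P),\qquad d(v,\psi)\le\arccos(m/\sqrt Q).$$
By the triangle inequality and the path just described, they are compatible if and only if
$$\arccos\frac{\ell}{\sqrt P}+\arccos\frac m{\sqrt Q}\ \ge\ \arccos\frac N{\sqrt{PQ}}.$$
Both sides lie in $[0,\pi]$, so taking cosines gives (9). The largest $m$ is
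$$\sqrt Q\,\cos\Big(\big(d(u,v)-\arccos(\ell/\sqrt P)\big)_+\Big),$$
which expands to (2).

If $N\ge\ell\sqrt Q$, then $\psi=v/\sqrt Q$ attains this value, and $|c|^2=1/Q$. Otherwise $p\neq q$, and the value is attained by a unit vector $\psi$ on the path. For that vector, $\langle u,\psi\rangle=\ell$ and $\langle v,\psi\rangle=M\omega$. Subtracting gives $(p-q)\psi_1=\ell-M\omega$. Since $|c|^2=1-|\psi_1|^2$ and $|p-q|^2=PQ-N^2$, we obtain (4).

Finally, let $d_1\ge2$ and $Z=\psi_2/\psi_1$. The constraints become $|p+Z|^2\ge\ell^2(1+|Z|^2)$ and $|q+Z|^2\ge m^2(1+|Z|^2)$. These are caps, so their intersection is connected. The function $|c|=|Z|/\sqrt{1+|Z|^2}$ is continuous on the sphere, so it maps that intersection to an interval. ∎

**Lemma 4.** Let $S(m)$ be the set of $s>0$ satisfying (9). Write $A=\ell^2-1$ and $B=m^2-1$.

1. If $\ell,m>1$, then $S(m)$ is nonempty if and only if $\ell m+\sqrt{AB}\le\Lambda$. In that case it contains $s(m)=\|x\|\sqrt B/(\|y\|\sqrt A)$. If equality holds, this is its only element.
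2. For all $\ell>0$ and $m\ge0$, the set $S(m)$ is an interval. If it meets $[\underline s,1]$, it contains $s_1$.

*Proof.* Condition (9) is equivalent to $\|x\|^2/s\ge A$, $s\|y\|^2\ge B$, and
$$h(s):=K^2+AB-A\|y\|^2s-B\|x\|^2/s\ \ge\ (\ell m-N)_+^2.$$

*Part 1.* Here $A,B>0$. If $y=0$, then $S(m)$ is empty and $\Lambda=1$, as claimed. Otherwise the first two conditions define the interval $[B/\|y\|^2,\ \|x\|^2/A]$, which is nonempty exactly when $K\ge\sqrt{AB}$. The function $h$ is strictly concave. Its maximum is $(K-\sqrt{AB})^2$, attained at $s(m)$, the geometric mean of the two endpoints.

So $S(m)$ is an interval, and it contains $s(m)$ if it is nonempty. It is nonempty exactly when
$$K\ge\sqrt{AB}\quad\text{and}\quad K-\sqrt{AB}\ge\ell m-N.$$
The second inequality implies the first, because $\ell m\ge1+\sqrt{AB}$ and $N\le1+K$. If the second is an equality, strict concavity leaves only $s(m)$.

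*Part 2.* Suppose $\ell\le1$, so that $s_1=1$. If $m\le1$, any $c$ of norm one is feasible, so $S(m)=(0,\infty)$. If $m>1$, the first condition always holds and the other two weaken as $s$ increases. In both cases the claim follows.

Now suppose $\ell>1$. If $m\le1$, the second condition always holds and the other two weaken as $s$ decreases. Together with part 1, this shows that every $S(m)$ is an interval. Let $a=\operatorname{arccosh}\ell$ and $\lambda=\operatorname{arccosh}\Lambda$. For $m>1$, part 1 says that $S(m)$ is nonempty exactly when $a+\operatorname{arccosh}m\le\lambda$. For $y\ne0$ we also have
$$s^*=\frac{\|x\|}{\|y\|}\cdot\frac{\sinh(\lambda-a)}{\sinh a}.$$

If $\lambda\le a$, then $s_1=\underline s$ and only $m\le1$ is feasible, so the claim follows. If $\lambda>a$, the largest feasible $m$ is $m^*=\cosh(\lambda-a)$, and $s(m^*)=s^*$. The sets $S(m)$ shrink as $m$ grows, so every nonempty one contains $s^*$. Clipping completes the proof. ∎

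**Lemma 5.** Let $d_1\ge2$, $t\in[0,1]$, and $m\ge0$. Let $S_t(m)$ be the set of $s>0$ for which some $c$ of norm $t$ has $f\ge\ell$ and $g\ge m$. If $S_t(m)$ meets $[\underline s,1]$, it contains the point $s_2$ defined in step 2 of Section 3.3 for this $t$.

*Proof.* If $t=1$, then $f$ and $g$ do not depend on $s$. So let $t<1$. Write $c=te^{i\chi}$ and
$$Z=\frac{\sqrt s\,e^{-i\chi}}{\sqrt{1-t^2}\,\bar x}.$$
As $(s,\chi)$ varies, $Z$ ranges over $\mathbb C\setminus\{0\}$, and
$$s=(1-t^2)\|x\|^2|Z|^2,\qquad f=\frac{|1+tZ|}{|Z|},\qquad g=|t+(1-t^2)\zeta Z|.$$
The constraints $|1+tZ|^2\ge\ell^2|Z|^2$ and $g^2\ge m^2$ define caps. Their intersection is connected, so its image under $Z\mapsto s$ is an interval in $[0,\infty]$. Removing $0$ and $\infty$ from this interval gives $S_t(m)$.

If $t\ge\ell$, both caps contain $\infty$. So a nonempty $S_t(m)$ is unbounded above, and the claim holds with $s_2=1$.

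If $t<\ell$, the first cap is the disc $Z=(t+\ell z)/(\ell^2-t^2)$ with $|z|\le1$. On this disc,
$$g=\frac{\big|\,t\,[\ell^2-t^2+(1-t^2)\zeta]+\ell(1-t^2)\zeta z\,\big|}{\ell^2-t^2}.$$
This is largest when the two terms are aligned, which holds at $z=\operatorname{ph}\big(\bar\zeta[\ell^2-t^2+(1-t^2)\zeta]\big)$. The corresponding $Z$ is nonzero, and its value of $s$ is $s^\circ$ in (5). So every nonempty $S_t(m)$ contains $s^\circ$, and clipping applies. ∎

### B.2 Proofs of Main Results

*Proof of Theorem 1.* Here $\mu(\|x\|/\sqrt{\underline s})=\sqrt{P(\underline s)}$, so Lemma 2 gives the first claim. Otherwise, by Lemmas 2 and 3, $1/r_Y^{\min}(b)$ is the largest $m$ for which $S(m)$ meets $[\underline s,1]$. By Lemma 4, this is the largest $m$ with $s_1\in S(m)$. By Lemma 3, it is given by (2).

If $\underline s<s^*<1$, then $P(\underline s)>P(s^*)\ge\ell^2$, and the largest $m$ is
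$$m^*=\cosh(\lambda-a)=\ell\Lambda-\sqrt{(\ell^2-1)(\Lambda^2-1)}.$$
This is (3). The maximizer has $f\ge\ell>1$, which forces $\|c\|<1$, so it is admissible. ∎

*Proof of Corollary 1.* Let $m=1/\bar r_Y$, so that $\ell m+\sqrt{AB}=\bar\Lambda$. By Lemmas 1, 3 and 4, every $b\ne\beta_{\rm med}$ in the identified set has $|\zeta|+|1+\zeta|\ge\bar\Lambda$. That is, $\zeta$ lies on or outside an ellipse with foci $0$ and $-1$:
$$\frac{(1+2\operatorname{Re}\zeta)^2}{\bar\Lambda^2}+\frac{4(\operatorname{Im}\zeta)^2}{\bar\Lambda^2-1}\ge1.$$
Substitute $1+2\operatorname{Re}\zeta=\Lambda_0+2x'w/\Delta$ and $(\operatorname{Im}\zeta)^2=J/\Delta^2$. This gives
$$(\bar\Lambda^2-\Lambda_0^2)\Delta^2-4\Lambda_0(x'w)\Delta-4(x'w)^2-\frac{4J\bar\Lambda^2}{\bar\Lambda^2-1}\le0.$$
The roots of this quadratic are $\Delta_-\le0\le\Delta_+$. At a nonzero root we have $\Lambda=\bar\Lambda$, so $S(m)=\{s^*\}$ by Lemma 4. Since $\ell>1$ forces $\|c\|<1$, a feasible admissible point exists exactly when $\underline s<s^*<1$. ∎

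*Proof of Theorem 2.* Lemma 2 gives the first claim. Otherwise let $m$ be the maximum in Lemma 2, and define the compact set
$$F=\{(s,t')\in[\underline s,1]\times[0,1]:\ s\in S_{t'}(m)\}.$$
Its projection on the first coordinate is an interval, by Lemma 4. Its section at each $s$ is an interval, by Lemma 3. Hence $F$ is connected: a partition into two nonempty compact sets could not split any section, so it would project to such a partition of an interval.

The projection of $F$ on the second coordinate is therefore an interval. It meets $[\underline c,\bar c]$ by the choice of $m$. It contains $t_0$, because $m\le M$ and so $(s_1,t_0)\in F$ by Lemma 3. By clipping, it contains $t$. Lemma 5 now gives $(s_2,t)\in F$.

So $m$ is the maximum of $g(s_2,c)$ subject to $\|c\|=t$ and $f(s_2,c)\ge\ell$. If $t\in\{0,1\}$, then $g^2=\eta^2+t^2$ and $\eta t=0$. If $0<t<1$, the constraint says that the angle between $c$ and $x$ is at most $\phi$. The smallest possible angle between $c$ and $y$ is then $(\theta-\phi)_+$, and the law of cosines gives the result. ∎

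*Proof of Theorem 3.* Let $\tau=1/\Delta$, so that $y=x+\tau w$. As $b$ increases toward $\beta_{\rm med}$, the value $\tau>0$ increases and $\underline s$ decreases. The function $f$ does not depend on $b$. We make four observations.

(a) A point admissible at $b<\beta_{\rm med}$ is admissible at all nearby values and at every $b'\in(b,\beta_{\rm med})$. Also, $g$ is continuous in $b$. By (6), it follows that $\bar r_Y^{\rm bf}\le r_Y^{\min}(\underline b)$.

(b) For a fixed admissible point, $g$ is convex in $\tau$. At $\tau=0$ it is at most $\mu(\|x\|)=1/r_0$. So if $g\ge1/r_0$ at $b$, then $g$ is at least as large at every $b'\in(b,\beta_{\rm med})$. It follows that $\bar r_Y^{\rm bf}\ge\min\{r_0,r_Y^{\min}(\underline b)\}$.

(c) If $\beta_{\rm short}\ge\beta_{\rm med}$, then $x'w\ge0$. Choose an orthonormal basis in which $x$ and $w$ have nonnegative coordinates. Replacing the coordinates of $c$ by their absolute values preserves $\|c\|$ and decreases neither $f$ nor $g$. After this replacement, $g$ is nondecreasing in $\tau$. Hence $r_Y^{\min}(b)\ge r_Y^{\min}(\underline b)$ for all $b<\underline b$.

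(d) Let $t<1$ attain $\mu(\|x\|)$, and take $c=tx/\|x\|$ and $s=(1+\underline s)/2$. This point is admissible and has $f>1/r_0$. As $|b|\to\infty$, we have $s\to1$ and $y\to x$, so $g\to1/r_0$.

Part 1 follows from (a), (b) and (d). Part 2 follows from (a), (b) and (c).

For part 3, the interval property follows from (b), applied to $Y$ and to $-Y$. Unboundedness follows from (d). For boundedness, note that $f\le\mu(\|x\|/\sqrt{\underline s})$ and $g\le\mu(\|y\|)$ on $T$. Both bounds tend to $1/r_0$ as $|b|\to\infty$. ∎

*Proof of Theorem 4.* By Lemma 1 and density, the infimum of $\max\{r_X,r_Y\}$ subject to $\beta_{\rm long}=b$ is the reciprocal of $\max_T\min\{f,g\}$.

Fix $s$, and consider (9) with $\ell=m$ treated as a variable. The left side of its last inequality increases with $m$ and equals $\min\{P,Q\}$ at $m^2=\min\{P,Q\}$. Solving for the largest feasible $m^2$ gives
$$\Psi(s):=\max_{\|c\|\le1}\min\{f,g\}^2=\begin{cases}\min\{P,Q\}&\text{if }N\ge\min\{P,Q\},\\[4pt] \dfrac{PQ-N^2}{P+Q-2N}&\text{otherwise.}\end{cases}$$
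Taking $\|c\|=1$ shows that $\Psi\ge1$. If the maximum of $\Psi$ on $[\underline s,1]$ is one, every $s$ attains it. If it exceeds one, apply Lemma 4 with $\ell=m$, for which $s(m)=\|x\|/\|y\|$. Clipping shows that $\operatorname{clip}(\|x\|/\|y\|;\underline s,1)$ attains the maximum.

The infimum of $\max\{r_X,r_Y\}$ is therefore $\rho(b)$, and so $\bar r^{\rm bp}(\underline b)=\inf_{b<\underline b}\rho(b)$. The arguments in (a) and (d) bound this above by $\rho(\underline b)$ and by $r_0$. The argument in (b) bounds it below by their minimum.

Finally, at $s=\|x\|/\|y\|$ we have $P=Q=1+K\ge N$. So $\Psi=(P+N)/2=(1+\Lambda)/2$. ∎

*Proof of Proposition 1.* The vectors $x$ and $y$ are linearly independent, so $0<N<\sqrt{PQ}$. The quantities $P$, $Q$, $N$, and $\underline s$ are smooth in $s$ and the covariance matrix. Near $P=Q$, the second formula for $\Psi$ applies. Elsewhere we can write
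$$\Psi=\min\{P,Q\}-\frac{(\min\{P,Q\}-N)_+^2}{P+Q-2N}.$$
So $\Psi$ is continuously differentiable.

Choose a unit vector $n$ with $x'n>0$ and $y'n>0$. Taking $c=tn$ with $t$ close to one shows that $\Psi>1$. Suppose $\Psi$ had two maximizers in $[\underline s,1]$, and set $\ell^2=m^2=\max\Psi$. At their midpoint all three inequalities in (9) would be strict, because $P$ and $Q$ are strictly monotone and $h$ is strictly concave. This contradicts maximality, so the maximizer is unique.

Now write $s=\underline s+z(1-\underline s)$ with $z\in[0,1]$. By Danskin's (1967) theorem, the maximum of a continuously differentiable function over a fixed compact set is continuously differentiable on any open set of parameters where the maximizer is unique. This applies to $\rho^{-2}=\max\Psi$. ∎

## Appendix C: Proofs for Section 4

We use four classical facts; see Cox (2012). Let $H\in\mathbb Z[z]$ be irreducible over $\mathbb Q$.

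- If one root of $H$ is expressible by radicals, then the Galois group of $H$ is solvable.
- Suppose a prime does not divide the leading coefficient of $H$, and $H$ factors modulo that prime into distinct irreducibles. Then their degrees are the cycle lengths of an element of the Galois group.
- A solvable primitive permutation group has prime power degree.
- If $H$ has odd prime degree and a solvable Galois group, then either exactly one root is real or all roots are real.

*Proof of Theorem 5, part 1.* Here $\beta_{\rm med}=0$, $k=\sigma^2=1$, $x=(1,0)'$, $w=(-2,2)'$, and $r_0^2=1/2$. Let $b=-1/\tau$ with $\tau\in[1,2]$. Then
$$\underline s=\frac1{1+\tau^2},\qquad \|y\|^2=1-4\tau+8\tau^2,\qquad N^2=(2-2\tau)^2+4\tau^2.$$
Since $\|y\|^2-(1+\tau^2)^2=\tau(2-\tau)(\tau^2+2\tau-2)\ge0$, formula (8) is evaluated at $s=\underline s$, where $P=2+\tau^2\le Q$. Also $P^2-N^2=\tau(\tau^3-4\tau+8)>0$, so its second case applies. Let
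$$D=PQ-N^2=\frac{\tau^2(\tau^2+4\tau+8)}{1+\tau^2}.$$
Then $P+Q=D+2(2-2\tau)$, and so
$$\rho^2=1-\frac{2\,(N-2+2\tau)}{D}.$$
This equals $5/13>1/5$ at $\tau=1$, and $(3-\sqrt5)/4<1/5$ at $\tau=2$.

Let $b^*=\inf\mathcal B_I(1/\sqrt5,1/\sqrt5)$. By Theorem 4, $\rho(b)^2>1/5$ implies $b^*\ge b$, and $\rho(b)^2<1/5$ implies $b^*<b$. By continuity, $b^*=-1/\tau^*$ for some $\tau^*\in(1,2)$ at which $\rho^2=1/5$. There $N=2-2\tau+2D/5$. Squaring, clearing denominators and dividing by $4\tau^2$ shows that $\tau^*$ is a root of
$$H_1(\tau)=\tau^6-2\tau^5-23\tau^4+14\tau^3+64\tau^2-40\tau+55.$$

Modulo 3,
$$H_1\equiv(\tau-1)(\tau^5+2\tau^4+2\tau^2+2).$$
The quintic has no root modulo 3. Its remainders on division by the three monic irreducible quadratics $\tau^2+1$, $\tau^2+\tau+2$, and $\tau^2+2\tau+2$ are $\tau+2$, $2$, and $\tau+2$. So it is irreducible modulo 3.

Hence $H_1$ is irreducible over $\mathbb Q$ unless it has an integer root. It has none, because it is odd at every integer. Its Galois group is therefore transitive on six points and contains a 5-cycle. So the group is doubly transitive, and hence primitive. Since 6 is not a prime power, the group is not solvable. Thus neither $\tau^*$ nor $b^*$ is expressible by radicals. ∎

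*Proof of Theorem 5, part 2.* Here $\beta_{\rm med}=1$, $k=1/2$, $\sigma^2=1$, $x=\sqrt2$, $w=-\sqrt2$, $r_0^2=1/3$, and $\ell=2$. The values $b<0$ correspond to $\tau=1/\Delta\in(0,1)$. We have $y=\sqrt2(1-\tau)$, and $s>\underline s$ is equivalent to $\tau>\sqrt{(1-s)/(2s)}$. The constraint $f\ge2$ is
$$s\le s(c):=\frac{2(1-c^2)}{(2-c)^2},$$
where $s(c)\le2/3$.

In $g=\big|c+\sqrt{1-c^2}\sqrt{2s}\,(1-\tau)\big|$, the expression inside the absolute value exceeds $-1$. Also $\sqrt{2s}\,(1-\tau)<\sqrt{2s}-\sqrt{1-s}$, and the right side increases with $s$. So any feasible value of $g$ above one is at most
$$L(c)=c+\sqrt{1-c^2}\left(\sqrt{2s(c)}-\sqrt{1-s(c)}\right)=\frac{2+2c-3c^2-\sqrt{V(c)}}{2-c},$$
where $V(c)=(1-c^2)(3c^2-4c+2)$. Conversely, suppose $L(c)>1$ and set $s=s(c)$. Then $\sqrt{(1-s)/(2s)}<1$, and $g\to L(c)$ as $\tau$ decreases to this number.

We have $L(3/5)=(53-4\sqrt{17})/35>1$ and $L(\pm1)=\pm1$. Therefore
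$$1/\bar r_Y^{\rm bf}=L^*:=\max_{c\in[-1,1]}L(c)>1,$$
and the maximum is attained at an interior point $c^*$. It follows that $\mathcal B_I(1/2,1)$ contains negative numbers as well as $\beta_{\rm med}=1$. It excludes zero, because at $b=0$ we have $y=0$ and so $g=|c|<1$. It is bounded by Theorem 3, since $1/2<r_0$.

The first order condition at $c^*$ is
$$3(c^2-4c+2)\sqrt{V(c)}=3c^4-14c^3+12c^2-2.$$
It fails at $c=1/2$, where the two sides are $9/16$ and $-9/16$. Squaring it gives $(2c-1)H_2(c)=0$, where
$$H_2(c)=18c^7-159c^6+464c^5-458c^4-64c^3+428c^2-296c+68.$$
So $H_2(c^*)=0$.

Modulo 5, the polynomial $H_2$ has no root, and it divides $c^{5^7}-c$. The latter is checked by taking seven successive fifth powers of $c$ modulo $H_2$. Every irreducible factor modulo 5 thus has degree 7, so $H_2$ is irreducible over $\mathbb Q$.

Since $H_2(-1)<0$, $H_2(0)>0$, and $H_2(3/4)<0$, there are at least two real roots. By irreducibility, no root satisfies $c^2-4c+2=0$. The squared first order condition then forces $V\ge0$ at every real root, so all real roots lie in $[-1,1]$. The seven roots sum to $159/18>7$, so they are not all real. Hence the Galois group of $H_2$ is not solvable, and $c^*$ is not expressible by radicals.

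Finally, $c^*$ solves
$$\big(2+2c-3c^2-L^*(2-c)\big)^2-V(c)=0,$$
a quartic in $c$ with leading coefficient 12. If $L^*$ were expressible by radicals, the quartic formula would make $c^*$ expressible too. So $\bar r_Y^{\rm bf}=1/L^*$ is not expressible by radicals. ∎
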